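# Distributed Private Heatmaps: When Shuffling Beats Local Privacy

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much the secure aggregation and shuffle models of differential privacy can gain over the local model, for heatmaps and for statistical tasks in general. For one-round protocols that stay private when only a $\gamma$ fraction of the users take part, we find a sharp threshold. If a $\gamma$ fraction of the inputs are dummy values, every such protocol with $n$ users over a universe $X$ can be simulated locally with $\mathrm{poly}(n,\log|X|)$ users. If the dummy fraction is any smaller, the gain can be exponential, even over fully interactive local protocols.

For per-pixel error, we determine the optimal error of every heatmap up to a factor $O(\sqrt{\log(1/\delta)})$ and show that $n^2$ local users always suffice to match it. Our simulation also applies to all pan-private algorithms.

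## 1 Introduction

Many applications of differential privacy (DP) [DMNS06] have no trusted curator. In the *local* model, each user randomizes her own data [KLN+08]. In the *secure aggregation* and *shuffle* models, the analyst sees only the sum, or the anonymized collection, of the users' messages [CSU+19]. These models are often far more accurate than the local model.

Heatmaps are a case in point. Ghazi et al. [GHK+23] gave an optimal DP algorithm for aggregating sparse location data under Earth Mover's Distance (EMD). They observed that it can be run with secure aggregation or shuffling, and they left the local model open. Behind their question is a general one: which protocols in these intermediate models can be moved to the local model, and at what cost? Comparisons are known for individual problems. In this paper we give one that covers every task.

### 1.1 Our Results

A protocol is *$\gamma$-robust* if it remains private whenever at least $\gamma n$ of its $n$ users take part [BCJM21]. A run has *padding* $\lambda$ if a $\lambda$ fraction of the users hold a fixed dummy value and the others hold i.i.d. samples from an unknown distribution. (See Section 2 for definitions.)

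**A sharp threshold.** Our main result is that these two numbers decide whether a local simulation exists.

**Theorem 1.1 (Informal).** Fix $\gamma\in(0,1]$ and $\lambda\in[0,1)$, and consider one-round $\gamma$-robust $(\varepsilon,\delta)$-DP protocols in the secure aggregation or shuffle model, with $\delta\ll 1/n$.

1. If $\lambda\ge\gamma$, the output of every such protocol can be simulated by a non-interactive $\varepsilon$-DP local protocol with $O(\varepsilon^2n^4\log|X|)$ users.
2. If $\lambda<\gamma$, there is a family of distributions on the $\Delta\times\Delta$ grid that such a protocol identifies with $O(\log(\Delta/\delta)/\varepsilon)$ users. Every local protocol, however interactive, needs $\Omega(\Delta/\varepsilon^2)$ users.

Part 1 applies to any task that tolerates dummy users. This includes aggregation under EMD or any other norm (Corollary 5.2). Part 2 includes the case $\lambda=0$ of plain i.i.d. data. To our knowledge, it is the first gap between the robust shuffle model and the interactive local model that is superpolynomial in $n\log|X|$.

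**Pan-privacy.** The simulation also holds for pan-private streaming algorithms, without padding, if the local protocol may be sequential. By [KLN+08], pan-privacy is therefore equivalent to the statistical query model, up to factors polynomial in $n$ and $\log|X|$. The problem in Part 2 shows that the robust shuffle model is not.

**Heatmaps.** When error is measured pixel by pixel, we obtain the exact exponent.

**Theorem 1.2 (Informal).** For every heatmap, adding Gaussian noise to the best approximate factorization is optimal among $\frac12$-robust one-round protocols, up to a factor $O(\sqrt{\log(1/\delta)})$. If any such protocol has error $\alpha$ with $n$ users, then a non-interactive local protocol has error $6\alpha$ with $n^2$ users.

The square is needed already for counting [CSS12].

### 1.2 Overview of Techniques

Suppose that $\lambda\ge\gamma$. The messages of the dummy users form a noise of known distribution that suffices to protect any other user. One user's message plus this noise is thus a local randomizer. A hybrid argument shows that the protocol cannot tell two input distributions apart unless a certain random bounded function can. A local protocol can evaluate this function, and so it can learn a synthetic distribution that the original protocol does not distinguish from the true one. We then run the protocol on synthetic data.

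For $\lambda<\gamma$, the users lie on a hidden line over a finite field. For each line we keep a noisy count of the users off it, encoded so that it is readable only when it is small. This alone is not private: if most users share one point, then all $\Delta$ lines through that point are readable, and one user affects all of them.

We therefore add a constant number of counters that detect crowded points. The key step is to make the line counters unreadable whenever a crowd is detected, using only one round of addition. We do so by indexing the coordinates of the sum by *combinations* of parts of different counters.

### 1.3 Related Work and Discussion

Balcer et al. [BCJM21] turn robust shuffle protocols into pan-private algorithms by mixing the data with a known distribution. The closest work to ours is that of Cheu and Ullman [CU21], who combine this reduction with a hybrid argument to prove lower bounds for specific high-dimensional problems; see also [NY21]. Our Lemma 3.3 is a form of their hybrid argument. We use it to build a simulator, and we show that the mixing step cannot be avoided. Learning a distribution that fools a family of tests follows an idea used for statistical queries by Feldman [Fel17].

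Earlier reductions to the local model cover single-message shuffling [CSU+19] and pan-privacy under repeated intrusions [AJM20]. Some dependence on $|X|$ is necessary in general [BC20]. Robustness is also essential, since without it additive protocols can emulate a trusted curator [HIKR23, BEGI25].

Our positive result follows the propose-test-release pattern [DL09], and it uses the standard encoding of OR by random group elements (see [HIKR23]). Edmonds, Nikolov and Ullman [ENU20] characterized linear queries in the non-interactive local model by an approximate factorization norm. Theorem 1.2 is the counterpart of their result for secure aggregation and shuffling.

## 2 Notation and Preliminaries

The universe $X$ is finite and contains a dummy value $\bot$. For a function $\phi$ and a signed measure $\nu$ on $X$, write $\phi(\nu)=\sum_x\phi(x)\nu(x)$. For a distribution $D$ over functions $X\to[-1,1]$, write
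$$\|\nu\|_D=\big(\mathbb E_{\phi\sim D}\,\phi(\nu)^2\big)^{1/2}.$$

Two datasets are neighbors if they differ in one entry. A mechanism $M$ is $(\varepsilon,\delta)$-DP if $\Pr[M(\mathbf x)\in A]\le e^\varepsilon\Pr[M(\mathbf x')\in A]+\delta$ for all neighbors and all events $A$. Throughout, $\varepsilon\in(0,1]$ and $\varepsilon n\ge1$.

### 2.1 Secure Aggregation and Shuffling

**Definition 2.1.** In an *additive protocol*, user $i$ computes a random element $R_i(x_i)$ of an abelian group, possibly using public randomness $\omega$. The analyst sees $\omega$ and $\sum_iR_i(x_i)$. The protocol is *$\gamma$-robust $(\varepsilon,\delta)$-DP* if $(\omega,\sum_{i\in S}R_i(x_i))$ is $(\varepsilon,\delta)$-DP for every set $S$ of at least $\gamma n$ users.

Secure aggregation is the case of the group $\mathbb Z_M^d$. A shuffle protocol is also additive, because a multiset of messages is a sum of count vectors. Conversely, shuffling can implement secure aggregation.

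**Lemma 2.2 ([IKOS06]).** Let each of $h\le n$ users split a value in $\mathbb Z_M$ into $O(\log(Mn/\delta'))$ uniformly random additive shares. The multiset of all shares is within total variation (TV) distance $\delta'$ of a distribution that depends only on $h$ and the sum of the values.

In a run with *padding* $\lambda$ on a distribution $p$, the last $\lceil\lambda n\rceil$ users hold $\bot$ and the other users hold i.i.d. samples from $p$.

### 2.2 Local Privacy and Pan-Privacy

In a *local protocol*, every message is public and is computed from the sender's input, her private coins and the transcript so far. The protocol is $\varepsilon$-LDP if the transcript is $(\varepsilon,0)$-DP. It is *sequential* if each user speaks once, and *non-interactive* if, in addition, no message depends on another. Public randomness is allowed.

For $u\in[-1,1]$, let $\mathrm{RR}(u)$ be the random variable with values $\pm\coth(\varepsilon/2)$ and mean $u$. This is randomized response. It is $\varepsilon$-DP and satisfies $|\mathrm{RR}(u)|\le2.2/\varepsilon$.

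A streaming algorithm reads $x_1,\dots,x_n$ in order and updates an internal state. It is $(\varepsilon,\delta)$-*pan-private* [DNP+10] if, for every $i$, the state after step $i$ and the final output are jointly $(\varepsilon,\delta)$-DP.

## 3 Simulation in the Local Model

In this section, $\Pi$ is one of the following:

- **(A)** a $\gamma$-robust $(\varepsilon,\delta)$-DP additive protocol on $n$ users, run with padding $\lambda\ge\gamma$;
- **(P)** an $(\varepsilon,\delta)$-pan-private algorithm, run on $n$ i.i.d. samples.

Write $\Pi(p)$ for the law of the output when the samples come from $p$.

**Theorem 3.1.** Let $\mathcal P$ be any set of at least two distributions on $X$, let $\eta\in(0,1]$, and put $K=(\varepsilon n/\eta)^2$. There is a sequential $\varepsilon$-LDP protocol with
$$N=O\big(\varepsilon^{-2}K\cdot\min\{\log|\mathcal P|,\ K\log|X|\}\big)$$
users, each sending one bit, with the following guarantee. On i.i.d. samples from any $p\in\mathcal P$, the law of its output is within TV distance $\eta+2n\delta$ of $\Pi(p)$. In case (A), the protocol is non-interactive.

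Taking $\mathcal P$ to be the set of all distributions gives Part 1 of Theorem 1.1.

### 3.1 Random Tests

We first describe a private channel by a random bounded function. For a channel $C$ on $X$, let $C(p)$ be its output law on an input drawn from $p$.

**Lemma 3.2.** Let $C$ be an $(\varepsilon,\delta)$-DP channel and let $\mu=C(\bot)$. There are functions $\phi_y:X\to[-1,1]$, indexed by the outputs $y$, such that for all distributions $p,q$ and all bounded $g$,
$$\big|\mathbb E_{C(p)}g-\mathbb E_{C(q)}g\big|\le2\varepsilon\,\mathbb E_{y\sim\mu}\big|g(y)\,\phi_y(p-q)\big|+4\delta\sup|g|.$$

*Proof.* Take the density of the absolutely continuous part of $C(x)$ with respect to $\mu$, and clip it to $[e^{-\varepsilon},e^\varepsilon]$ to get $h_x$. By privacy, the mass of $C(x)$ in excess of $e^\varepsilon\mu$, including the singular part, is at most $\delta$. Its deficit below $e^{-\varepsilon}\mu$ is also at most $\delta$. Hence $\|C(x)-h_x\mu\|_1\le2\delta$.

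Set $\phi_y(x)=(h_x(y)-1)/(2\varepsilon)$, which lies in $[-1,1]$. Averaging over $x\sim p$ and $x\sim q$ shows that $C(p)-C(q)$ is within $4\delta$, in $\ell_1$ distance, of the signed measure $2\varepsilon\,\phi_y(p-q)\,\mu(dy)$. ∎

**Lemma 3.3.** For every distribution $q$ there is a distribution $D_q$ over functions $X\to[-1,1]$ such that, for all $p$,
$$\mathrm{TV}(\Pi(p),\Pi(q))\le\varepsilon n\|p-q\|_{D_q}+2n\delta.$$
In case (A), $D_q$ does not depend on $q$.

*Proof.* Let $n'\le n$ be the number of users who hold samples. In hybrid $i$, the first $i$ of them draw from $q$ and the rest draw from $p$. Define a channel $C_i$ as follows.

- In case (A), $C_i(x)=\big(\omega,\ R_i(x)+\sum_{j>n'}R_j(\bot)\big)$. This involves at least $\gamma n$ users, so it is $(\varepsilon,\delta)$-DP.
- In case (P), $C_i(x)$ is the state after reading $i-1$ samples from $q$ and then $x$. This is a mixture of $(\varepsilon,\delta)$-DP channels, so it is $(\varepsilon,\delta)$-DP.

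In both cases, hybrids $i-1$ and $i$ arise from $C_i(p)$ and $C_i(q)$ by the same post-processing. Apply Lemma 3.2 with $g=\mathbf 1_A-\frac12$ for an arbitrary event $A$. The two hybrids are then within TV distance $\varepsilon\,\mathbb E|\phi_{i,y}(p-q)|+2\delta$, where $y\sim C_i(\bot)$.

Let $D_q$ be the law of $\phi_{i,y}$ for a uniformly random $i\le n'$. Sum over $i$ and apply Cauchy–Schwarz. ∎

### 3.2 The Algorithm

We run exponential weights for the square loss (see [CL06]) over a finite set $\mathcal Q$ of distributions, to be chosen below. Let $B=4/\varepsilon$.

**Algorithm 1: LocalSimulate**

1. Set $w(r)\leftarrow1$ for all $r\in\mathcal Q$.
2. For $t=1,\dots,N$:
   - Let $q_t=\sum_rw(r)\,r\big/\sum_rw(r)$, and draw $\phi_t\sim D_{q_t}$.
   - User $t$ sends $y_t=\mathrm{RR}(\phi_t(x_t))$.
   - Multiply each $w(r)$ by $\exp\big(-(y_t-\phi_t(r))^2/(2B^2)\big)$.
3. Let $\hat q=q_t$ for a uniformly random $t$, and output a sample from $\Pi(\hat q)$.

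### 3.3 Analysis

**Lemma 3.4.** Suppose that $\mathcal Q$ is the finite set $\mathcal P$, or the set of empirical distributions of $\lceil2K\rceil$ points. For $N$ as in Theorem 3.1, with the corresponding term of the minimum, we have $\mathbb E\|p-\hat q\|_{D_{\hat q}}^2\le1/K$.

*Proof.* The function $u\mapsto e^{-u^2/(2B^2)}$ is concave on $[-B,B]$, and $|y_t-\phi_t(r)|\le B$. By Jensen's inequality, step $t$ multiplies the total weight by at most $\exp(-(y_t-\phi_t(q_t))^2/(2B^2))$. The final total weight is at least the weight of any $r\in\mathcal Q$, so
$$\sum_t(y_t-\phi_t(q_t))^2\le\sum_t(y_t-\phi_t(r))^2+2B^2\ln|\mathcal Q|.$$
Given $\phi_t$ and the past, $y_t$ has mean $\phi_t(p)$. Its variance therefore cancels when we take expectations, leaving
$$\mathbb E\|p-\hat q\|^2_{D_{\hat q}}\le\frac1N\sum_t\mathbb E\,\phi_t(p-r)^2+\frac{32\ln|\mathcal Q|}{\varepsilon^2N}.$$

If $\mathcal Q=\mathcal P$, take $r=p$ and $N\ge32K\ln|\mathcal P|/\varepsilon^2$.

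Otherwise, use Maurey's argument. Let $r$ be the empirical distribution of $s=\lceil2K\rceil$ samples from $p$, drawn independently of the run. The first term is then at most $1/s\le1/(2K)$. Since $\ln|\mathcal Q|\le3K\ln|X|$, the second term is at most $1/(2K)$ once $N\ge192K^2\ln|X|/\varepsilon^2$. ∎

*Proof of Theorem 3.1.*

**Privacy Analysis.** Each user sends a single randomized response. In case (A), the functions $\phi_t$ are i.i.d. from a fixed distribution, so they can all be drawn in advance.

**Utility Analysis.** By Lemmas 3.3 and 3.4,
$$\mathbb E\,\mathrm{TV}(\Pi(p),\Pi(\hat q))\le\varepsilon n/\sqrt K+2n\delta=\eta+2n\delta.$$
The claim follows from the convexity of TV distance. ∎

## 4 An Exponential Advantage Below the Threshold

Let $\Delta$ be prime, identify the grid with $\mathbb F_\Delta^2$, and let $X=\mathbb F_\Delta^2\cup\{\bot\}$. A *line* is one of the $\Delta^2$ sets $\ell=\{(u,au+b):u\in\mathbb F_\Delta\}$. Let $p_\ell$ be the uniform distribution on $\ell$. The task is to recover $\ell$ from samples of $p_\ell$.

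**Theorem 4.1.** Fix $0\le\lambda<\gamma\le1$. There is a constant $c$ such that the following holds for all primes $\Delta\ge c$, all $\delta\in(0,1)$ and all $n\ge c\log(\Delta/\delta)/\varepsilon$. In both the secure aggregation model and the shuffle model, there is a $\gamma$-robust $(\varepsilon,\delta)$-DP protocol that, run on any $p_\ell$ with padding $\lambda$, outputs $\ell$ with probability at least $0.99$. Each user sends $\mathrm{poly}(\Delta/\delta)\log n$ bits.

**Theorem 4.2.** Recovering every $\ell$ with probability $1/2$ requires $\Omega(\Delta/\varepsilon^2)$ users for any $\varepsilon$-LDP protocol. It requires $\Omega(\min\{\sqrt\Delta/\varepsilon,1/\delta\})$ users in cases (A) and (P) of Section 3.

Together these give Part 2 of Theorem 1.1. They also show that, on this one problem, the number of users jumps from logarithmic to polynomial in $\Delta$ at $\lambda=\gamma$ (take $\delta=1/\Delta$). Theorem 4.2 is proved in Appendix A.

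### 4.1 Counters

Set
$$\zeta=\gamma-\lambda,\qquad\kappa=\zeta^2/100,\qquad m=\big\lceil5\kappa^{-2}\ln(1000\Delta^2/\delta)\big\rceil,\qquad\rho=e^{-m\kappa^2/5}\le\frac{\delta}{1000\Delta^2}.$$

**Definition 4.3.** A *counter* has $m$ switches, a set of inputs that it *counts*, and a *level* $\tau\in[0,1-3\kappa]$. Each user trips each switch independently. She does so with probability $1-e^{-(\kappa+1)/n}$ if her input is counted, and with probability $1-e^{-\kappa/n}$ otherwise. A switch *survives* if nobody trips it. The counter is *open* if at least $me^{-\tau-2\kappa}$ switches survive, and *closed* otherwise.

**Lemma 4.4.** Suppose that $h\in[\gamma n,n]$ users take part and $t$ of them are counted.

1. If $t\le\tau n$, the counter is open with probability at least $1-\rho$.
2. If $t\ge(\tau+3\kappa)n$, the counter is closed with probability at least $1-\rho$.
3. The set of surviving switches is $\big(\frac{2m}{\kappa\gamma n},0\big)$-DP.

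*Proof.* The switches survive independently, each with probability $s=e^{-(\kappa h+t)/n}$. In case 1 we have $s\ge e^{-\tau-\kappa}$, and in case 2 we have $s\le e^{-\tau-3\kappa}$. Both bounds differ from $e^{-\tau-2\kappa}$ by at least $\kappa/e$, so Hoeffding's inequality gives the first two claims.

Changing one input changes $s$ by a factor of at most $e^{1/n}$, and by at most $1/n$ additively. Also, $1-s\ge1-e^{-\kappa\gamma}\ge\kappa\gamma/2$. So each switch has privacy loss at most $2/(\kappa\gamma n)$, and the third claim follows by composition. ∎

### 4.2 The Algorithm

Let $H=\lceil4/\kappa\rceil$, and assume $\Delta\ge H$. Split the grid by first coordinate into $H$ *strips*, each with at most $2\Delta/H$ columns. We use two kinds of counters.

- Each line has a counter of level $\lambda+\kappa$ that counts the inputs *not* on the line, including $\bot$.
- Each strip has a counter of level $\kappa$ that counts the inputs in the strip.

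A *key* of a counter of level $\tau$ is a set of $\lceil me^{-\tau-2\kappa}\rceil$ of its switches. A *cell* consists of a line, a key of that line's counter, and a key of each of the $H$ strip counters. The number of cells is $d\le\Delta^22^{m(H+1)}=\mathrm{poly}(\Delta/\delta)$. Let $M=200d$.

**Algorithm 2: FindLine**

1. Each user decides privately which switches she trips, as in Definition 4.3.
2. She forms a vector in $\mathbb Z_M^d$, indexed by cells. An entry is a fresh uniform element if its cell contains a switch that she tripped, and is $0$ otherwise.
3. The analyst receives the sum of these vectors, finds a cell whose sum is $0$, and outputs its line.

### 4.3 Analysis

Call a cell *live* if all of its switches survive. The analysis rests on two facts that follow directly from the construction.

- **(F1)** Given the set of surviving switches, the sum is $0$ on live cells and is independent and uniform on all other cells.
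- **(F2)** A line has a live cell if and only if its own counter and all strip counters are open.

*Proof of Theorem 4.1.* Take $n\ge(H+4/\zeta)\cdot2m/(\kappa\gamma\varepsilon)$. This bound is $O(\log(\Delta/\delta)/\varepsilon)$, and it implies $n\ge m$ and $\kappa n\ge1$.

**Privacy Analysis.** Fix a set of $h\ge\gamma n$ users and neighboring datasets $\mathbf x,\mathbf x'$ on this set.

*Case 1: some strip contains at least $5\kappa n$ entries of $\mathbf x$.* That strip contains at least $4\kappa n$ entries of each dataset. Under either dataset, its counter is closed with probability at least $1-\rho$, and then no cell is live. So both sums are within TV distance $\rho$ of the uniform distribution.

*Case 2: every strip contains fewer than $5\kappa n$ entries of $\mathbf x$.* Then every grid point occurs fewer than $5\kappa n$ times. Call a line *heavy* if it contains at least $\zeta n/2$ entries of $\mathbf x$.

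We claim that there are fewer than $4/\zeta$ heavy lines. Otherwise, take $j=\lceil4/\zeta\rceil\le5/\zeta$ of them. Two lines share at most one point, so their union contains at least
$$j\cdot\frac{\zeta n}2-\binom j2\cdot5\kappa n\ \ge\ 2n-\frac{125\,\kappa n}{2\zeta^2}\ >\ n$$
entries. This is impossible, which proves the claim.

A line that is not heavy misses at least $\gamma n-\zeta n/2-1\ge(\lambda+4\kappa)n$ entries of each dataset. By Lemma 4.4, under either dataset, the counters of all such lines are closed except with probability $\Delta^2\rho$.

Now modify the sum by making every cell of a non-heavy line uniform. For both datasets, this changes the law by at most $\Delta^2\rho$ in TV distance. By (F1), the modified sum is a fixed post-processing of the surviving switches of the strip counters and the heavy-line counters. There are at most $H+4/\zeta$ of these counters, and they are independent given the data. By Lemma 4.4 and our choice of $n$, their total privacy loss is at most $\varepsilon$.

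In both cases, the sums satisfy the DP inequality with additive term at most $(1+e^\varepsilon)\Delta^2\rho\le\delta/250$.

For the shuffle model, apply Lemma 2.2 to every cell with $\delta'=\delta/(10d)$, labeling each share by its cell. This adds at most $(1+e^\varepsilon)\delta/10$ to the additive term, so the total stays below $\delta$.

**Utility Analysis.** Each strip has $p_\ell$-mass at most $\kappa/2$. By Hoeffding's inequality, every strip contains at most $\kappa n$ users except with probability $He^{-\kappa^2n/2}\le H\rho$. Assume that this holds.

The line $\ell$ misses only the $\lceil\lambda n\rceil\le(\lambda+\kappa)n$ dummy users. Any other line meets $\ell$ in at most one point, so it misses at least $(1-\kappa)n\ge(\lambda+4\kappa)n$ users. By Lemma 4.4, except with probability $(\Delta^2+H)\rho$, the strip counters and the counter of $\ell$ are open and all other counters are closed.

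By (F2), a live cell then exists, and every live cell belongs to $\ell$. The probability that some other cell sums to $0$ is at most $d/M$. The total failure probability is at most $3\Delta^2\rho+1/200<0.01$. ∎

## 5 Implications for Heatmaps

We now consider protocols that are accurate on every dataset. A heatmap is given by functions $f_1,\dots,f_k:X\to\mathbb R$, one per pixel, and pixel $v$ has value $\frac1n\sum_if_v(x_i)$. The Gaussian-filter heatmaps of [GHK+23] are one example. The *error* of a protocol is its largest root mean squared (RMS) error over all pixels and datasets.

In this section $n$ is even, and we write $\mathrm{osc}(f)=\max f-\min f$. Given a $\frac12$-robust $(\varepsilon,\delta)$-DP additive protocol, let $D$ be the distribution from Lemma 3.3 for padding $\frac12$.

**Lemma 5.1.** If the protocol estimates $\frac1n\sum_if(x_i)$ with RMS error at most $\alpha$ on every dataset, then for all distributions $p,q$,
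$$|f(p-q)|\le4\alpha+2\varepsilon n\alpha\,\|p-q\|_D+4n\delta\,\mathrm{osc}(f).$$

*Proof.* Clip the estimate $\hat f$ to $[\min f,\max f]$, which cannot increase its error. In the padded run on $p$, its mean is within $\alpha$ of $(f(p)+f(\bot))/2$, and the same holds for $q$. So $|f(p-q)|/2$ is at most $2\alpha$ plus the total change in $\mathbb E\hat f$ along the $n/2$ hybrids of Lemma 3.3.

Consider step $i$, and condition on the inputs of all other users. Let $a$ be the true answer when $x_i=\bot$. Let $g(y)$ be the conditional mean of $\hat f-a$ given that $C_i$ outputs $y$. Then $|g|\le\mathrm{osc}(f)$, and $\mathbb E\,g(y)^2\le\alpha^2$ for $y\sim C_i(\bot)$.

By Lemma 3.2 and Cauchy–Schwarz, step $i$ changes $\mathbb E\hat f$ by at most
$$2\varepsilon\alpha\big(\mathbb E\,\phi_{i,y}(p-q)^2\big)^{1/2}+4\delta\,\mathrm{osc}(f).$$
Sum over $i$ and apply Cauchy–Schwarz once more. ∎

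**Corollary 5.2.** Let $\|\cdot\|$ be any seminorm, such as the EMD norm, in which the distributions on $X$ have diameter at most $1$. Suppose that a $\frac12$-robust $(\varepsilon,\delta)$-DP additive protocol estimates the empirical distribution of every dataset with RMS error at most $\alpha$ in this seminorm. Then a non-interactive $\varepsilon$-LDP protocol, given $O(\varepsilon^2n^4\log|X|)$ samples from any $p$, outputs $\hat q$ with $\mathbb E\|p-\hat q\|\le6\alpha+4n\delta$.

*Proof.* Apply Lemma 5.1 to every linear functional bounded by the seminorm, and use Lemma 3.4 with $\eta=1$. ∎

For per-pixel error we can say much more. Consider all ways of writing
$$|f_v(x)-c_v-\langle r_v,z_x\rangle|\le a\quad\text{for all }v,x,\qquad\|r_v\|_2\le b,\qquad\|z_x\|_2\le1,$$
with scalars $c_v$ and Euclidean vectors $r_v,z_x$. Define $\beta=\inf\{a+b/(\varepsilon n)\}$ over all such representations. This is a form of the approximate factorization norm used in [ENU20].

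**Theorem 5.3.** Let $\delta\le1/(20n^2)$. If a $\frac12$-robust $(\varepsilon,\delta)$-DP additive protocol on $n$ users has error $\alpha$, then:

1. $\alpha\ge\beta/5$;
2. there is a non-interactive $\varepsilon$-LDP protocol with error at most $6\alpha$ on $n^2$ users.

Conversely, error $O(\beta\sqrt{\log(1/\delta)})$ is attained by a $\frac12$-robust protocol that adds real vectors.

*Proof.* Let $\Lambda=\max_v\mathrm{osc}(f_v)$. Every representation satisfies $\Lambda\le2a+2b$, so $\beta\ge\Lambda/(2\varepsilon n)$. Hence $2n\delta\Lambda\le\beta/5$.

Put $a=2\alpha+2n\delta\Lambda$ and $b=2\varepsilon n\alpha$. Let $z_x\in L^2(D)$ be the function $\phi\mapsto\phi(x)$. These vectors have norm at most $1$ and span a finite-dimensional space, to which we restrict. Let $z(\nu)=\sum_x\nu(x)z_x$. Lemma 5.1 says that, for each $v$,
$$\max_{\nu=p-q}\ \min_{\|r\|\le b}\ \big[f_v(\nu)-\langle r,z(\nu)\rangle\big]\le2a.$$

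The expression is bi-affine, and both sets are convex and compact. By the minimax theorem, a single $r_v$ works for all $\nu$. So $f_v(x)-\langle r_v,z_x\rangle$ has oscillation at most $2a$, and it is within $a$ of a constant $c_v$. Thus
$$\beta\le a+b/(\varepsilon n)\le4\alpha+\beta/5,$$
which proves the first claim. It also gives $a\le3\alpha$.

For the second claim, each of $N=n^2$ users draws a public $\phi_i\sim D$ and sends $y_i=\mathrm{RR}(\phi_i(x_i))$. The analyst estimates pixel $v$ by $c_v+\frac1N\sum_ir_v(\phi_i)\,y_i$. The bias is at most $a\le3\alpha$. The standard deviation is at most $2.2\,b/(\varepsilon\sqrt N)=4.4\alpha$. So the error is at most $6\alpha$.

The converse is the factorization mechanism of [ENU20]. Given a representation, user $i$ sends $z_{x_i}+\mathcal N(0,\frac{2\sigma^2}nI)$, where $\sigma=O(\sqrt{\log(1/\delta)}/\varepsilon)$ is the noise scale of the Gaussian mechanism for sensitivity $2$. Any $n/2$ users together supply the full noise. The error is at most $a+\sqrt2\,b\sigma/n$. ∎

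The protocols in Theorem 5.3 extend by linearity to users who hold distributions, as in [GHK+23]. The lower bound uses only point masses, so it holds in that setting too.

## 6 Discussions and Future Directions

We have determined the amount of padding at which robust additive protocols become polynomially equivalent to local ones. Several questions remain open.

- **The exponent.** The overhead of our simulation is quadratic for per-pixel error, and for finite families up to a factor $\log|\mathcal P|$. In general it is quartic. We do not know whether $n^2\,\mathrm{polylog}|X|$ local users always suffice, even for aggregation in an arbitrary norm.
- **Efficiency.** Our results concern the number of users. The simulator need not be computationally efficient, and the constants in Theorem 4.1 are large. We do not settle the practical question of [GHK+23] about local heatmaps with moderately many users.
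- **Unpadded data.** Our construction relies on distinct lines meeting in few points. It would be interesting to know whether a robust protocol can efficiently learn parities from uniform noiseless examples.

## A Lower Bounds for Recovering a Line

*Proof of Theorem 4.2.* Let $q$ be uniform on $\mathbb F_\Delta^2$, and let $\ell$ be a uniformly random line. Its values $au+b$ at different $u$ are uniform and pairwise independent. Hence, for every function $\phi$,
$$\mathbb E_\ell\,\phi(p_\ell-q)^2\le\frac{\max|\phi|^2}{\Delta}.\tag{1}$$

A run on $q$ outputs $\ell$ with probability at most $\Delta^{-2}\le1/4$. So a successful protocol must have TV distance at least $1/4$ between its runs on $p_\ell$ and on $q$, on average over $\ell$.

In cases (A) and (P), Lemma 3.3 and (1) bound this average by $\varepsilon n/\sqrt\Delta+2n\delta$. This proves the second claim.

For a local protocol with $N$ users, we use the standard product structure of transcripts (see, e.g., [JMNR19]). The probability, or density, of a transcript $\pi$ has the form $\prod_iL_i(\pi,x_i)$. On i.i.d. samples from $p$ it is therefore $P_p(\pi)=\prod_iL_i(\pi,p)$, where $L_i(\pi,p)=\mathbb E_{x\sim p}L_i(\pi,x)$.

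Let $\psi_{i,\pi}(x)=L_i(\pi,x)/L_i(\pi,q)-1$. This function has three properties.

- By privacy, it takes values in $[e^{-\varepsilon}-1,e^\varepsilon-1]$. In particular, $|\psi_{i,\pi}|\le2\varepsilon$.
- By definition, $\psi_{i,\pi}(q)=0$.
- We have $\mathbb E_{\pi\sim P_q}\psi_{i,\pi}(p)=0$, because $P_q(\pi)(1+\psi_{i,\pi}(p))$ is the law of the transcript when only user $i$ switches to $p$.

Since $-\ln(1+w)\le-w+w^2$ for $w\ge e^{-1}-1$,
$$\mathrm{KL}(P_q\,\|\,P_p)=\sum_i\mathbb E_{\pi\sim P_q}\big[-\ln(1+\psi_{i,\pi}(p))\big]\le\sum_i\mathbb E_{\pi\sim P_q}\,\psi_{i,\pi}(p-q)^2.$$
By (1), the average of this quantity over $p=p_\ell$ is at most $4\varepsilon^2N/\Delta$. Pinsker's inequality then gives $\sqrt{2\varepsilon^2N/\Delta}\ge1/4$, so $N\ge\Delta/(32\varepsilon^2)$. ∎
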